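\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cpk}{\mathbb{CP}^2}
\newcommand{\cpkk}{\overline{\mathbb{CP}}^2}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\s}{\mathfrak{s}}

\begin{document}

\title[Non-isotopic Symplectic Tori]{Non-isotopic Symplectic Tori in Arbitrary Symplectic 4-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a symplectic torus of self-intersection $0$ in a closed symplectic $4$-manifold $X$, and let $q\geq2$. We prove that $q[F]$ contains infinitely many mutually non-isotopic symplectic tori, with exactly two exceptions. Both occur in rational or ruled surfaces, and in both the number of isotopy classes is finite. Nothing is assumed about $\pi_1(X)$, $b_2^+(X)$ or the divisibility of $[F]$. For $q\geq4$ we extend the result to surfaces of any positive genus.
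\end{abstract}

\maketitle

\section{Introduction}

The smooth curves in one homology class of a complex projective surface fall into finitely many isotopy classes. Fintushel and Stern \cite{fs:surfaces} discovered that the symplectic analogue is false. They braided a $c$-embedded symplectic torus $F$ in a simply connected $4$-manifold $X$, and obtained infinitely many symplectic tori in $q[F]$ for each even $q\geq4$. Vidussi \cite{vidussi} treated all multiples of the fiber of $E(n)$ for $n\geq3$. Etg\"u and Park \cite{ep} gave a simple family of braids and applied it to $E(n)$ for $n\geq1$ and $q\geq2$. For $q\geq3$ they also applied it to any primitive $F$ with $b_2^+(X)>1$ and $H^1(X\setminus\nu F)=0$. Fintushel and Stern \cite[Theorem~4.2]{fs:tori} then covered every $q\geq2$ and every symplectic torus of square $0$, provided that $X$ is simply connected and $b_2^+(X)>1$. These last two results are the most general ones that we know.

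In this paper we determine exactly when the phenomenon occurs for $q\geq2$. Throughout, $(X,\omega)$ is a closed connected symplectic $4$-manifold, and isotopy means smooth ambient isotopy. We call $X$ \emph{rational} if it is $\cpk$ or $S^2\times S^2$, possibly blown up. We call it \emph{ruled} if it is an $S^2$-bundle over a surface of positive genus, possibly blown up. The \emph{degree} of a surface in a ruled manifold is its intersection number with the sphere fiber.

\begin{theorem}\label{theorem:1}
Let $F\subset X$ be a symplectic torus with $[F]^2=0$, and let $q\geq2$. Then $q[F]$ is represented by infinitely many mutually non-isotopic symplectic tori, unless
\begin{itemize}
\item[(a)] $X$ is rational, $[F]$ is primitive and $q=2$, or
\item[(b)] $X$ is ruled, $F$ has degree one and $q\in\{2,3\}$.
\end{itemize}
In cases {\rm(a)} and {\rm(b)}, the symplectic tori representing $q[F]$ fall into finitely many isotopy classes.
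\end{theorem}

Exception (a) corrects the case $(n,q)=(1,2)$ of \cite[Theorem~1]{ep}; see Remark~\ref{remark:framing}. It also shows that the hypothesis $b_2^+>1$ cannot simply be dropped, as it is in the introduction of \cite{fs:tori}.

The arguments of \cite{ep,fs:tori} need rim tori. When $H_1(F;\qq)$ injects into $H_1(X;\qq)$ these are rationally nullhomologous, and the Seiberg-Witten polynomials used there no longer depend on the braid. This is the main difficulty. We overcome it with the monopole Floer homology of an infinite cyclic cover.

For higher genus, Smith \cite{smith} found infinite families in certain non-simply connected manifolds, and Park, Poddar and Vidussi \cite{ppv} found them in certain simply connected ones. We show that every square-zero symplectic surface of positive genus produces such families.

\begin{theorem}\label{theorem:2}
Let $\Sigma\subset X$ be a connected symplectic surface of positive genus with $[\Sigma]^2=0$, and let $q\geq4$. Then $q[\Sigma]$ is represented by infinitely many connected symplectic surfaces whose complements have mutually non-isomorphic fundamental groups.
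\end{theorem}

By exception (b), the bound $q\geq4$ is optimal in this generality.

In Section~\ref{section:braid} we recall the tori of \cite{ep}, which suffice for almost all of Theorem~\ref{theorem:1}. Section~\ref{section:sw} distinguishes them when there is an essential rim torus, and Section~\ref{section:floer} does so when there is none and $X$ is not ruled. Section~\ref{section:ruled} deals with ruled manifolds and with the two exceptions. Section~\ref{section:genus} proves Theorem~\ref{theorem:2}, independently of the preceding results.

\section{Braid Construction}\label{section:braid}

Identify a tubular neighborhood $\nu F$ with $S^1\times S^1\times D^2$, with coordinates $(u,v,z)$, and put $X_0=X\setminus\nu F$. We also write $u$, $v$ and $\mu$ for the three circle factors of $\partial X_0$. A $q$-strand braid $B$ has a closure $\hat B$ in the solid torus with coordinates $(v,z)$. Following \cite{fs:surfaces}, we set $T_B=S^1\times\hat B$. This surface represents $q[F]$. It is symplectic once $z$ is multiplied by a small constant, since its tangent planes are then close to those of $F$.

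Let $L_B\subset S^3$ be the union of $\hat B$ and its axis. Fix $q$, and let $T_p$ $(p\geq2)$ be the torus given by the braid
\[
B_p=\sigma_{q-1}\cdots\sigma_2\,\sigma_1^{2p-1}
\]
of Etg\"u and Park. By \cite[Lemma~5]{ep}, the Alexander polynomial of $L_{B_p}$, with $x$ corresponding to the axis, is
\begin{equation}\label{eq:alexander}
\Delta_p(x,t)=1+x^{q-1}t^{2p+q-3}+xt^2\,\frac{1+t^{2p-3}}{1+t}\cdot\frac{1-(xt)^{q-2}}{1-xt}\,.
\end{equation}

\begin{definition}
The torus $F$ is \emph{injective} if $H_1(F;\qq)\to H_1(X;\qq)$ is injective.
\end{definition}

Consider the exact sequence
\[
H^1(X;\qq)\to H^1(F;\qq)\to H_2(X_0;\qq)\to H_2(X;\qq).
\]
The image of the middle map is spanned by the \emph{rim tori} $c\times\mu$, where $c$ is a curve on $F$. So $F$ is injective exactly when all rim tori vanish in $H_2(X_0;\qq)$.

We identify classes with their Poincar\'e duals and write $K$ for canonical classes. When $b_2^+=1$ we use the light cone lemma: two nonzero real classes of nonnegative square and nonnegative area pair nonnegatively, and they pair to zero only if they are proportional. As in \cite{mcduff}, blow down disjoint symplectic $(-1)$-spheres $E_1,\dots,E_m$ in $X\setminus F$ so that the resulting manifold $X'$ has no such sphere disjoint from $F$.

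\begin{lemma}\label{lemma:lambda}
Suppose $b_2^+(X)=1$. Then $K_{X'}=\lambda[F]$ in rational homology for some $\lambda\in\qq$, and $\lambda<0$ if and only if $X$ is rational or ruled. If $X$ is rational, then $X'\cong E(1)$ and $[F]$ has divisibility $-1/\lambda$. If $X$ is ruled, then $X'$ is an $S^2$-bundle over a torus, and $F$ has positive degree and is injective.
\end{lemma}

\begin{proof}
We first show that $K_{X'}^2\geq0$. This is clear if $X'$ is an $S^2$-bundle with section $F$. Otherwise the fiber sum of $X'$ and $E(1)$ is minimal by Usher's theorem \cite{usher}, and its canonical class has square $K_{X'}^2$. A minimal symplectic $4$-manifold with $K^2<0$ is an $S^2$-bundle \cite{liu}. Our sum has negative signature, so it is not one.

Adjunction gives $K_{X'}\cdot[F]=0$, so $K_{X'}=\lambda[F]$ by the light cone lemma. If $\lambda<0$, then $K_{X'}$ has negative area and $X$ is rational or ruled \cite{liu}. Conversely, a rational or ruled $X'$ contains a symplectic sphere $S$ with $S^2\geq0$. Then $K_{X'}\cdot S<0\leq F\cdot S$, so $\lambda<0$ and $F\cdot S>0$. The other statements follow, because $K_{X'}^2=0$ and the canonical class of $E(1)$ is primitive.
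\end{proof}

When $F$ is injective we shall separate the strands in a finite cover. Choose $f:X\to T^2$, surjective on $\pi_1$, whose restriction to $F$ has degree $d>0$. If $X$ is ruled, let $f$ be the ruling. Let $\tilde X$ be the pullback of the cover of $T^2$ corresponding to the subgroup $q\,f_*\pi_1(F)$.

The preimage of $F$ has $d$ components. Each component $\tilde F$ covers $F$ by $(u,v)\mapsto(qu,qv)$. The lift of $f$ restricts to a homotopy equivalence on $\tilde F$, so the projection $(u,v):\nu\tilde F\to T^2$ extends over $\tilde X$. The preimage of $T_p$ in $\nu\tilde F$ is given by the positive pure braid $B_p^{\,q}$. Two of its strands have linking number $n_p\geq p$. The corresponding pair of tori is isotopic within $\nu\tilde F$ to $(\tilde F,\tilde F_{n_p})$, where for any torus with coordinates as above we write
\[
F_n=\{z=\tfrac12e^{inv}\}\subset\nu F .
\]

\begin{lemma}\label{lemma:cover}
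Let $F$ be injective. If $X$ is not ruled, then neither is $\tilde X$. Label the $qd$ components of the preimage of each $T_p$ in any way. If the $T_p$ fall into finitely many isotopy classes, then infinitely many of their preimages are mutually isotopic with labels preserved.
\end{lemma}

\begin{proof}
If $b_2^+(X)>1$ then $b_2^+(\tilde X)>1$. Suppose $b_2^+(X)=1$ and $\lambda\geq0$. Then $\tilde X$ is a blow-up of a cover of $X'$ whose canonical class is $\lambda\sum[\tilde F]$. By the light cone lemma this class cannot be negative on a sphere fiber. This proves the first statement. For the second, isotopies lift to $\tilde X$, and there are only finitely many permutations of the labels.
\end{proof}

\section{Seiberg-Witten Invariants}\label{section:sw}

Write $H(Y)=H_2(Y;\zz)/\text{torsion}$. For closed $Z$ with $b_2^+>1$, let
\[
SW_Z=\sum_\s SW(\s)\,c_1(\s)\in\zz[H(Z)].
\]
We use the following theorem of Taubes \cite{taubes:1,taubes:2}.
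\begin{itemize}
\item[(T)] On a symplectic $4$-manifold the canonical spin$^c$ structure, which has $c_1=-K$, has invariant $\pm1$. Every other spin$^c$ structure with nonzero invariant has $c_1\cdot[\omega]>-K\cdot[\omega]$.
\end{itemize}
In particular $K_Z$ and $-K_Z$ occur in $SW_Z$ when $Z$ is symplectic. For $b_2^+=1$, (T) holds in the symplectic chamber. This is the chamber of the metrics whose self-dual harmonic form, oriented by $\omega$, is negative on $c_1(\s)$.

Let $E_0$ be the exterior of a regular fiber in $E(1)$. Form the symplectic fiber sum $Z_B$ by attaching a copy of $E_0$ to each boundary component of $X\setminus\nu T_B$. Every orientation-preserving diffeomorphism of $\partial E_0$ extends over $E_0$ \cite[Theorem~8.3.11]{gs}. Hence an orientation-preserving diffeomorphism $(X,T_B)\to(X,T_{B'})$ induces a diffeomorphism $Z_B\to Z_{B'}$. Since $H^1(E_0)=0$, the group $H_2(\partial E_0)$ injects into $H_2(E_0)$. By Mayer-Vietoris, $H(X\setminus\nu T_B)$ therefore injects into $H(Z_B)$.

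Taubes' product formula \cite[Theorem~1.1]{taubes:3} concerns a separating $3$-torus on which some real cohomology class of degree two restricts nontrivially. We use the symplectic class. The formula says that the invariant is the product of the images of the relative invariants of the two pieces. Up to sign, the relative invariant of $\nu F$ is $([F]-[F]^{-1})^{-1}$, that of $E_0$ is $1$, and that of $S^1\times(S^3\setminus\nu L)$ is the symmetrized Alexander polynomial of $L$ in the squared variables \cite{taubes:3,fs:knots}. Let $P$ be the relative invariant of $X_0$, a formal series in $H(X_0)$. Then, as in \cite{ep,fs:tori},
\begin{equation}\label{eq:product}
SW_{Z_B}=\pm P\cdot\Delta^{sym}_{L_B}(\xi^2,\tau_1^2,\tau_2^2,\dots)
\end{equation}
whenever $b_2^+(Z_B)>1$. Here $\xi=[u\times v]\in H(X_0)$, and $\tau_i$ is the product of $u$ with a meridian of the $i$th component of $\hat B$. If $b_2^+(X)>1$, the image of $P$ in $\zz[H(X)]$ is $\pm SW_X\cdot([F]-[F]^{-1})$.

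\begin{lemma}\label{lemma:difference}
Let $r=2$ if $F$ is injective and $r=1$ otherwise. Let $Z=Z_B$ for the trivial braid on $r$ strands. Then $b_2^+(Z)>1$, the group $H(X_0)$ injects into $H(Z)$, and $SW_Z=\pm P\cdot(\xi-\xi^{-1})^{r-1}$.

Suppose also that $b_2^+(X)>1$ or $\lambda\neq-r$. Then two classes occurring in $SW_Z$ differ by an element $w\in H(X_0)$ whose image in $H(X)$ is a nonzero rational multiple of $[F]$.
\end{lemma}

\begin{proof}
We have seen the injectivity for $r=1$. For $r=2$ it follows because $H(X_0)$ injects into $H(X)$, and hence into $H(X\setminus\nu T_B)$.

Let $N$ be a thin neighborhood of one component of $T_B$. The image of $H_2(\partial N)$ in $H(Z)$ is isotropic. For $r=1$ it has rank at least two, since it contains $\xi$ and a nonzero rim torus. For $r=2$, the first map in the exact sequence
\[
H^1(X)\to H^1(F)\oplus H^1(F)\to H_2(X\setminus\nu T_B)\to H_2(X)
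\]
is diagonal, so $H_2(\partial N)$ injects into $H(Z)$. In both cases $b_2^+(Z)>1$. The formula for $SW_Z$ is (\ref{eq:product}), since $\Delta_{L_B}=(1-x)^{r-1}$.

If $b_2^+(X)>1$, then $SW_Z$ maps to $\pm SW_X\cdot([F]-[F]^{-1})^r$. This is nonzero by (T), but it vanishes on setting $[F]=1$. So two of its classes differ by a nonzero multiple of $[F]$, and we lift them to classes in $SW_Z$.

If $b_2^+(X)=1$, write $Z=Z'\#m\cpkk$, where $Z'$ is built from $X'$. By (T) and the blow-up formula, both classes $\pm K_{Z'}+\sum E_i$ occur in $SW_Z$. By the formula for the canonical class of a fiber sum \cite[Lemma~2.4]{ip}, their difference maps to $2(K_{X'}+r[F])=2(\lambda+r)[F]$.
\end{proof}

\begin{corollary}\label{cor:rim}
Suppose that $F$ is not injective and that we are not in case {\rm(a)}. Then, for suitable coordinates $(u,v)$ on $F$, the tori $T_p$ represent infinitely many isotopy classes.
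\end{corollary}

\begin{proof}
Choose $u$ so that $R=[u\times\mu]$ is nonzero in $H(X_0)$. If $q=2$ we choose it more carefully. Lemma~\ref{lemma:lambda} excludes $\lambda=-1$, so Lemma~\ref{lemma:difference} gives $w=a\xi+\rho$, where $a\neq0$ and $\rho$ is a rational multiple of a rim torus. We take $u$ so that $R\neq0$ and $\rho=bR$ with $b\in\qq$.

The manifold $S^1\times(S^3\setminus\nu L_{B_p})$ is a rational homology cobordism between its two boundary components. Hence $H(X_0)$ injects into $H(Z_{B_p})$, where $R=\pm q\tau_1$. The classes $\xi$ and $R$ span an isotropic plane, so $b_2^+(Z_{B_p})>1$. By Lemma~\ref{lemma:difference} and (T), $P$ is a nonzero Laurent polynomial. By (\ref{eq:product}), the Newton polytope of $SW_{Z_{B_p}}$ is the Minkowski sum of those of $P$ and $\Delta_p^{sym}(\xi^2,\tau_1^2)$. Its number of lattice points is an isotopy invariant of $T_p$. We show that this number tends to infinity with $p$.

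If $q\geq3$, then $xt^2$ and $xt^{2p-2}$ both occur in (\ref{eq:alexander}). So the polytope contains two lattice points differing by $(4p-8)\tau_1$.

If $q=2$, then $\Delta_p=1+xt^{2p-1}$. So the polytope contains a lattice parallelogram with sides $a\xi+bR$ and $2\xi\pm(2p-1)R$. In the coordinates $(\xi,R)$ its area is $|a(2p-1)\mp2b|$, and it contains at least this many lattice points.
\end{proof}

When $F$ is injective, $\tau_1$ vanishes and this argument fails. The Seiberg-Witten invariants do, however, recover the framing of $F$ from a push-off.

\begin{lemma}\label{lemma:framing}
Suppose that $F$ is injective and $X$ is not ruled. Let $h$ be a diffeomorphism of $X$, isotopic to the identity, with $h(F)=F$ and $h(F_n)=F_{n'}$. Arrange that $h$ preserves a thin tubular neighborhood $N$ of $F$. Then $h_*(v+n\mu)=v+n'\mu$ in $H_1(\partial N)$.
\end{lemma}

\begin{proof}
After a change of framing, $F\cup F_n$ is given by the trivial $2$-strand braid. Let $Z$ be the corresponding fiber sum. By Lemma~\ref{lemma:difference} and its proof, $H(X_0)$ and $H_2(\partial N)$ are subgroups of $H(X\setminus\nu(F\cup F_n))\subset H(Z)$. The torus $\xi_n=u\times(v+n\mu)$ in $\partial N$ can be pushed out to $\partial X_0$ without meeting $F_n$, so its class lies in both subgroups.

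Consider the differences of classes occurring in $SW_Z$ that lie in $H_2(\partial N;\qq)$. Each belongs to $H(X_0)$ and maps to a multiple of $[F]$ in $X$. Since $H(X_0)$ injects into $H(X)$, each is a multiple of $\xi_n$. For the same reason, the class $w$ of Lemma~\ref{lemma:difference} is a nonzero multiple of $\xi_n$. So these differences span the line $\qq\xi_n$.

It follows that $h_*\xi_n=\pm\xi_{n'}$. Thus $h_*$ carries the span of $u$ and $v+n\mu$ to that of $u$ and $v+n'\mu$. Finally, $h_*$ is the identity on $H_1(F)$ because $F$ is injective.
\end{proof}

\section{Monopole Floer Homology}\label{section:floer}

We now show that an isotopy cannot change the framing of $F$ by a large amount. Let $\kk$ be the fraction field of the group ring $\mathbb F_2[t^\rr]$. Let $Y$ be a closed connected oriented $3$-manifold with a real $1$-cycle $\eta$. We write $HM(Y,\eta)$ for the ``to'' version of monopole Floer homology with the local system $\Gamma_\eta$ of fiber $\kk$, summed over all spin$^c$ structures. We use four known properties.

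\begin{itemize}
\item[(F1)] \cite{km:book,kmos} $HM(Y,\eta)$ is a $\kk[U]$-module. Each element is killed by a power of $U$, and $U$ has finite-dimensional kernel and cokernel. If $[\eta]\neq0$, the module is finite-dimensional. A connected cobordism carrying a real $2$-chain between the $1$-cycles induces a module map. These maps are functorial, and adding a boundary to the chain does not change them.

\item[(F2)] \cite[Theorem~5.12]{kmos} For a framed knot $c$ disjoint from $\eta$, the $2$-handle cobordisms with the chains $\eta\times[0,1]$ give an exact triangle
\[
HM(Y,\eta)\xrightarrow{\ \iota\ }HM(Y_{-1}(c),\eta)\xrightarrow{\ g\ }HM(Y_0(c),\eta)\xrightarrow{\ \delta\ }HM(Y,\eta).
\]

\item[(F3)] \cite[\S39.3]{km:book} If a product cobordism is blown up and the $2$-chain has intersection number $x$ with the exceptional sphere, the map is multiplied by
\[
\sum_{k\geq0}U^{k(k+1)/2}\big(t^{(2k+1)x}+t^{-(2k+1)x}\big).
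\]
In particular it is an isomorphism if $x\neq0$.

\item[(F4)] \cite[\S2]{lme} Let $W$ be a closed manifold $X$ cut along a connected non-separating hypersurface $Y$. Let $\theta$ be a real $2$-cycle with $[\theta\cap Y]\neq0$. With coefficients of characteristic zero, the map given by a spin$^c$ structure $\s_W$ on $W$ has supertrace $\pm\sum SW(\s)\,t^{c_1(\s)\cdot\theta}$, summed over the extensions $\s$ of $\s_W$ to $X$. This holds if $b_2^+(X)>1$. It also holds if $b_2^+(X)=1$ and $\s_W|_Y$ is torsion, and then $SW(\s)$ does not depend on the chamber.
\end{itemize}

In \cite{lme} the variable $t$ is a positive real number; a generic choice gives the formal identity. We also need (F4) when $b_2^+(X)=1$ and $\s_W|_Y$ is not torsion. Then $Y$ has no reducible solutions. The gluing theorem identifies the solutions on $X$ with a long neck with the solutions on $W$ having equal limits \cite[\S2.5]{km:sutures}. So the same formula holds in the chamber of the long-neck metrics (cf.\ \cite[\S27.5]{km:book}).

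Let $Z$ be a closed connected oriented $4$-manifold with a primitive class $\alpha\in H^1(Z;\zz)$ and a real $2$-cycle $\theta$. Cutting along a connected hypersurface $Y$ dual to $\alpha$ gives an endomorphism $\Phi$ of $HM=HM(Y,\theta\cap Y)$. Put
\[
V(Z,\theta)=\varinjlim\big(HM\xrightarrow{\Phi}HM\xrightarrow{\Phi}\cdots\big).
\]
This is a Floer version of the Turaev-Viro module \cite{gilmer}; compare \cite{froyshov}.

Up to isomorphism, the $\kk[U]$-module $V(Z,\theta)$ depends only on $(Z,\alpha,[\theta])$. Indeed, the lifts of all such hypersurfaces to the infinite cyclic cover form a direct system, in which the lifts of any one of them are cofinal. Changing $\theta$ by a boundary changes this system by an isomorphism. Since direct limits are exact, every power of $U$ has finite-dimensional kernel and cokernel on $V(Z,\theta)$.

For the next two lemmas, assume that $X$ is not ruled and that the projection $(u,v):\nu F\to T^2$ extends over $X$. We take $\alpha=[du]$. Choose a hypersurface $M$ dual to $\alpha$ that meets $\nu F$ in the solid torus $\{u=0\}$, and call the core of this solid torus $\gamma$. After tubing components together outside $\nu F$, we may take $M$ connected. Let $G\subset M$ be a regular level set of $v$, oriented so that $G\cdot F=1$. The class
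\[
\theta=[\omega]-\omega(F)[G]
\]
is orthogonal to $[F]$, so it comes from a unique class in $H_2(X_0;\rr)$. We represent it by a cycle in $X_0$.

\begin{lemma}\label{lemma:nonzero}
For all sufficiently small $s\neq0$, the module $A(s)=V(X,\theta+s[F])$ is finite-dimensional and nonzero.
\end{lemma}

\begin{proof}
For small $s\neq0$, the class $\omega_s=[\omega]+s[F]$ contains a symplectic form close to $\omega$, and $\omega_s\cdot G\neq0$. The cycle $\eta=(\theta+sF)\cap M$ has intersection number $\pm\omega_s\cdot G$ with $G$. So $[\eta]\neq0$, and $HM(M,\eta)$ is finite-dimensional. We must show that $\Phi$ is not nilpotent.

The two copies of $G$ are homologous in the cut-open manifold. Hence $\Phi$ preserves the summand on which $c_1\cdot G$ equals $k:=-K_X\cdot G$. By (F4), its supertrace on this summand in characteristic zero is
\begin{equation}\label{eq:trace}
\pm\,t^{-k\omega(F)}\sum_{c_1(\s)\cdot G=k}SW(\s)\,t^{c_1(\s)\cdot\omega_s}.
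\end{equation}

Let us check the chamber when $b_2^+(X)=1$. The class $[G]=\pm[du\wedge dv]$ vanishes on spheres, so $k=-\lambda\leq0$ by Lemma~\ref{lemma:lambda}. The image of $H_2(M;\rr)$ in $H_2(X;\rr)$ is isotropic, hence spanned by $[G]$. So if $k=0$, then $\s|_M$ is torsion and the chamber is irrelevant. Suppose $k<0$. With a neck of length $L$, the class $[G]$ has a representative of $L^2$ norm $O(L^{-1/2})$. Its pairing with the unit self-dual harmonic form therefore tends to zero, and the ray of that form tends to the ray of $[G]$. For large $L$ we are thus in the symplectic chamber.

In all cases, (T) shows that the lowest term of (\ref{eq:trace}) has coefficient $\pm1$. To pass to characteristic two, let $\Lambda$ be the localization of $\zz[t^\rr]$ at the prime $(2)$. This is a discrete valuation ring with residue field $\kk$. Every $t^x-1$ with $x\neq0$ is a unit in it, so the ``bar'' Floer group vanishes and our summand $H_\Lambda$ over $\Lambda$ is finitely generated, just as over a field. Moreover $H_\Lambda/2H_\Lambda$ embeds in $HM(M,\eta)$. If $\Phi$ were nilpotent on the latter, then (\ref{eq:trace}) would lie in $2\Lambda$. It does not.
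\end{proof}

Let $X(n)$ be the union of $X_0$ with the product of the $u$-circle and the solid torus obtained by $n$-surgery on $\gamma$. This is the torus surgery on $F$ in which $v+n\mu$ bounds a disk. The class $\alpha$ extends over $X(n)$, and we put $V_n=V(X(n),\theta)$. The next lemma is modeled on the growth of Heegaard Floer homology under boundary twists, which Hedden and Mark \cite{hm} used to bound fractional Dehn twist coefficients.

\begin{lemma}\label{lemma:growth}
There are integers $\ell$ and $C$ such that $\dim_\kk(V_n/U^\ell V_n)\geq n-C$ for all $n\geq0$.
\end{lemma}

\begin{proof}
Lemma~\ref{lemma:nonzero} applies to uncountably many $s$, and each $A(s)$ is killed by a power of $U$. So there are an integer $\ell$ and distinct reals $s_1,s_2,\dots$ with $A(s_j)\neq0$ and $U^\ell A(s_j)=0$. Let $C$ be the dimension of the kernel of $U^\ell$ on $V_0$.

Fix $n$. Inside $M\cap\nu F$, perform $0$-surgery on $\gamma$ and take parallel meridians $c_1,\dots,c_n$ of $\gamma$. Let $m_j$ be a small meridian of $c_j$, with all the $m_j$ oriented alike. We shall do further surgeries on the $c_j$, multiply by the $u$-circle, and glue in $X_0$. In every resulting $4$-manifold we use the cycle
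\[
\theta+\sum_{j=1}^n s_j\,(u\times m_j).
\]

For $S\subset\{1,\dots,n\}$, let $V^S$ be the module $V$ obtained from $(-1)$-surgery on the $c_i$ with $i\in S$. Blowing these curves down shows that the $4$-manifold is $X(|S|)$. Each $m_j$ is homologous in the surgered solid torus to $0$ or $\pm\mu$, and $u\times\mu$ vanishes in $H_2(X_0;\rr)$. Thus $V^S\cong V_{|S|}$.

For $j\notin S$, let $A_j^S$ be the module obtained by doing $0$-surgery on $c_j$ as well. This cancels the surgery on $\gamma$, and the $4$-manifold is $X$. Now $m_j$ is homologous to $\gamma$ for a suitable choice of the common orientation, and the other $m_i$ are nullhomologous. Thus $A_j^S\cong A(s_j)$.

The $2$-handles in (F2) are attached where the cut-open $4$-manifolds are products, so their maps commute with $\Phi$. Passing to direct limits gives exact triangles
\[
V^S\xrightarrow{\ \iota_j\ }V^{S\cup\{j\}}\xrightarrow{\ g_j\ }A_j^S\xrightarrow{\ \delta_j\ }V^S .
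\]
For $i\notin S\cup\{j\}$, the $(-1)$-framed handle on $c_i$ also gives a map $\iota_i:A_j^S\to A_j^{S\cup\{i\}}$. Since disjoint handles can be attached in either order, $\iota_i$ commutes with $\iota_j$, $g_j$ and $\delta_j$.

After $0$-surgery on $c_j$, the curve $c_i$ bounds a disk, made of an annulus running to $c_j$ and the surgery disk. So the handle on $c_i$ is a blow-up. The disk meets $m_i$ and $m_j$ once each, with opposite signs, so in (F3) we have $x=\pm(s_i-s_j)\neq0$. Hence $\iota_i:A_j^S\to A_j^{S\cup\{i\}}$ is an isomorphism.

Choose nonzero elements $a_j\in A_j^\emptyset$. The elements $\delta_ja_j\in V^\emptyset$ are killed by $U^\ell$. So for at least $n-C$ indices $j$, the element $\delta_ja_j$ is a linear combination of the $\delta_ia_i$ with $i<j$. Since $\iota_i\delta_i=0$, for such $j$ we get
\[
\delta_j(\iota_1\cdots\iota_{j-1}a_j)=\iota_1\cdots\iota_{j-1}\delta_ja_j=0 .
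\]
By exactness, $\iota_1\cdots\iota_{j-1}a_j=g_jy$ for some $y\in V^{\{1,\dots,j\}}$. Put $y_j=\iota_{j+1}\cdots\iota_ny$, an element of $V^{\{1,\dots,n\}}\cong V_n$. Then $g_jy_j\neq0$, while $g_iy_j=0$ for $i>j$ because $g_i\iota_i=0$. Every $g_i$ vanishes on $U^\ell V_n$. So the $y_j$ are linearly independent in $V_n/U^\ell V_n$.
\end{proof}

\begin{corollary}\label{cor:injective}
If $F$ is injective and $X$ is not ruled, then the tori $T_p$ represent infinitely many isotopy classes.
\end{corollary}

\begin{proof}
Suppose not. By Lemma~\ref{lemma:cover}, $\tilde X$ is not ruled and infinitely many of the ordered pairs $(\tilde F,\tilde F_{n_p})$ are mutually isotopic. By Lemma~\ref{lemma:framing}, these isotopies induce diffeomorphisms between the manifolds $\tilde X(n_p)$. The diffeomorphisms preserve $\alpha$ and $[\theta]$, since on the exterior of $\tilde F$ both classes are determined by classes of $\tilde X$. So the corresponding finite-dimensional spaces $V_{n_p}/U^\ell V_{n_p}$ are all isomorphic. As $n_p\geq p$, this contradicts Lemma~\ref{lemma:growth} for $(\tilde X,\tilde F)$.
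\end{proof}

\section{Rational and Ruled 4-Manifolds}\label{section:ruled}

\begin{lemma}\label{lemma:ruled}
If $X$ is ruled and $F$ has degree $d\geq2$, then the tori $T_p$ represent infinitely many isotopy classes.
\end{lemma}

\begin{proof}
The cover $\tilde X$ is ruled over a torus. Take two components $\tilde F$ and $\tilde F'$ of the preimage of $F$. They are disjoint, of square $0$ and of degree one, so they are rationally homologous by the light cone lemma. The preimage of $T_p$ contains four components which together are isotopic to
\[
(\tilde F,\ \tilde F_{n_p},\ \tilde F',\ \tilde F'_{n_p}).
\]
Let $\gamma$ and $\gamma'$ be loops on the second and fourth tori that project to the class of $v$ in the base. Then $\tilde F-\tilde F'$ and $\gamma-\gamma'$ are disjoint, rationally nullhomologous cycles. Their linking number is an isotopy invariant of the ordered quadruple.

Increasing $n_p$ by one adds a meridian of $\tilde F$ to $\gamma$ and a meridian of $\tilde F'$ to $\gamma'$. So the linking number is a constant plus $\pm2n_p$. The result now follows from Lemma~\ref{lemma:cover}.
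\end{proof}

\begin{lemma}\label{lemma:finite}
In cases {\rm(a)} and {\rm(b)}, the symplectic tori representing $q[F]$ fall into finitely many isotopy classes.
\end{lemma}

\begin{proof}
Let $T$ be such a torus. Choose a tame almost complex structure $J$ that makes $T$ holomorphic and is generic away from $T$. No nonconstant holomorphic sphere lies in $T$, so McDuff's results on spheres apply to $J$ \cite{mcduff,wendl}. In particular, any family of disjoint symplectic $(-1)$-spheres is symplectically isotopic to a $J$-holomorphic family. Moving $T$ and $J$ by the inverse isotopy, we may assume that a given family is $J$-holomorphic. In particular $T$ misses $E_1,\dots,E_m$, by positivity of intersections.

\emph{Case} (b). The $J$-holomorphic spheres in the fiber class form a Lefschetz fibration $X\to T^2$. Each singular fiber consists of some $E_i$ and one other $(-1)$-sphere. The fibrations for different generic $J$ are isotopic \cite{mcduff,wendl}, so we may regard the fibration as fixed. By positivity of intersections, $T\to T^2$ is a branched cover of degree $q$. By the Riemann-Hurwitz formula it is unbranched, so $T$ is transverse to the fibers.

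After collapsing the $E_i$, we may view $T$ as a section of a fixed bundle over $T^2$ whose fiber $\mathcal C_q$ is the space of $q$-element subsets of $S^2$. A homotopy of sections gives an isotopy of tori in $X'$. It can be made to miss the images of the $E_i$, so it gives an isotopy in $X$.

Now $\mathcal C_2\simeq\mathbb{RP}^2$, and $\mathcal C_3$ is finitely covered by $PSL_2(\mathbb C)$. Both have finite fundamental group, so there are finitely many homotopy classes of sections over the $1$-skeleton. Two extensions over the $2$-cell differ by an element of $H^2(T^2;\pi_2(\mathcal C_q))$. For $q=3$ this group is zero. For $q=2$ the coefficients are $\zz$, twisted by the connected double cover $T\to T^2$, and the group is $\zz/2$.

\emph{Case} (a). By Lemma~\ref{lemma:lambda}, $X'\cong E(1)$ and $[T]=-2K_{X'}$. Add nine spheres to $E_1,\dots,E_m$ to get a disjoint family that blows $X$ down to $\cpk$. After a symplectic isotopy, $T$ meets each of the nine in two points, along fibers of a standard neighborhood. Then $T$ is the proper transform of a symplectic sextic of geometric genus one. This sextic has nine positive nodes, at fixed points $x_1,\dots,x_9$. A single blow-down serves for any finite collection of tori.

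By Shevchishin's theorem \cite{shevchishin}, irreducible nodal symplectic curves in $\cpk$ of the same degree and the same genus $g\leq4$ are isotopic through such curves. These isotopies may permute the $x_i$. But among more than $9!$ of our sextics, two are joined by an isotopy $C_t$ that returns each node to its starting point. It remains to lift $C_t$ to $X$.

By general position, $C_t$ misses the images of $E_1,\dots,E_m$. The space of ordered configurations of $9+m$ points in $\cpk$ is simply connected. So after composing with a loop of diffeomorphisms, we may assume also that the nodes do not move.

At each node, the tangent planes of $C_t$ trace a path in the space of ordered pairs of oriented planes meeting positively and transversely. This space is homotopy equivalent to $SO(4)/(SO(2)\times SO(2))$, which is simply connected. The path can therefore be deformed, relative to its ends, into the connected subspace of pairs of distinct complex lines. We realize this deformation near the node and straighten the branches. Then every $C_t$ is a pair of complex lines near each $x_i$, and the proper transforms give an isotopy in $X$. Hence there are at most $9!$ isotopy classes.
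\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:1}]
Lemma~\ref{lemma:finite} covers cases (a) and (b), so suppose neither holds. If $X$ is not ruled, apply Corollary~\ref{cor:rim} or Corollary~\ref{cor:injective}. If $X$ is ruled and $F$ has degree at least two, apply Lemma~\ref{lemma:ruled}. Otherwise $q\geq4$, and Theorem~\ref{theorem:2} applies. The surfaces it gives are tori, by adjunction.
\end{proof}

\begin{remark}\label{remark:framing}
For $q=2$, the proof of \cite[Corollary~8]{ep} compares fiber sums with $E(r)$, $r\geq2$. These depend on a framing of $T_p$, which an isotopy need not preserve. In fact, the twist $(u,v,z)\mapsto(u,v,e^{iv}z)$ of $\nu F$ extends over $E(1)$ and carries $T_p$ to $T_{p+1}$. So no diffeomorphism invariant of the pair $(E(1),T_p)$ can tell these tori apart. Theorem~\ref{theorem:1} confirms every other case of \cite[Theorem~1]{ep}.
\end{remark}

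\section{Generalization to Surfaces of Higher Genus}\label{section:genus}

As in \cite{smith}, we braid $\Sigma$ and distinguish the results by the homology of a cyclic cover of the complement. We choose the braids so that nothing needs to be known about the topology of $X$.

\begin{proof}[Proof of Theorem~\ref{theorem:2}]
Write $\nu\Sigma=\Sigma\times D^2$ and $X_0=X\setminus\nu\Sigma$. Choose a map $v:\Sigma\to S^1$ that is surjective on $\pi_1$. For a $q$-strand braid $B$ whose closure is a knot, put
\[
S_B=\{(y,z)\mid(v(y),z)\in\hat B\}.
\]
This surface is connected and represents $q[\Sigma]$. It is symplectic after $z$ is rescaled. By van Kampen's theorem, $\pi_B=\pi_1(X\setminus S_B)$ is obtained from $\pi_1(X_0)$ by adding generators $x_1,\dots,x_q$ and relations
\[
x_1\cdots x_q=\mu,\qquad gx_ig^{-1}=B^{v(g)}(x_i)\quad(g\in\pi_1(\Sigma)).
\]

Fix a $q$th root of unity $\zeta\neq1$. Let $\chi$ be the character of $\pi_B$ that is trivial on $\pi_1(X_0)$ and sends each $x_i$ to $\zeta$. Let $k$ be $\qq(\zeta)$ or a residue field of $\zz[\zeta]$ of large characteristic. The $1$-cocycles with coefficients in $k$ twisted by $\chi$ are the affine actions of $\pi_B$ on $k$ with linear part $\chi$. Such an action is determined by a homomorphism $a:\pi_1(X_0)\to k$ and by the fixed points $w_i$ of the $x_i$. Braids act on $w=(w_i)$ by the Burau representation,
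\[
\sigma_i:(w_i,w_{i+1})\mapsto\big((1-\zeta)w_i+\zeta w_{i+1},\,w_i\big).
\]
Since $[\Sigma]$ is not torsion, $\mu$ is torsion in $H_1(X_0)$, and so $a(\mu)=0$. The relations become
\[
w\in Q:=\Big\{\sum\zeta^iw_i=0\Big\},\qquad B^{v(g)}w=w+a(g)\,(1,\dots,1).
\]
The projection $(a,w)\mapsto w$ has kernel $\mathrm{Hom}(H_1(X_0)/H_1(\Sigma),k)$, whose dimension is the same for all our fields $k$. It maps onto $Q$ if $B$ acts trivially on $k^q$. It does not map onto $Q$ if $Bw-w$ is nonconstant for some $w\in Q$.

We claim that for infinitely many primes $\mathfrak l$ of $\zz[\zeta]$ there is a braid $B$, closing to a knot, such that
\begin{itemize}
\item[(i)] $B$ acts trivially modulo $\mathfrak l$, and
\item[(ii)] over $\qq(\zeta)$, the vector $Bw-w$ is nonconstant for some $w\in Q$.
\end{itemize}
For such a braid, the space of cocycles has larger dimension modulo $\mathfrak l$ than in characteristic zero. A finitely presented group has finitely many characters of order dividing $q$, and for each of them the dimension jumps at only finitely many primes. So the claim implies the theorem. In the products below, the factors act on $w$ from left to right.

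\emph{Even $q$.} Take $\zeta=-1$. Then $\sigma_i^l$ adds $l(w_i-w_{i+1})$ to both $w_i$ and $w_{i+1}$. For an odd prime $l$, the braid $B=\sigma_1^l\cdots\sigma_{q-1}^l$ closes to a knot and satisfies (i). Applied to $w=(0,\dots,0,1,1)$, it changes $w_{q-2}$ but not $w_1$, because $q\geq4$. This gives (ii).

\emph{Odd $q$.} Take $\zeta=-e^{\pi i/q}$ and $\beta_j=\sigma_j\sigma_{j+1}^{-1}$. On the coordinates $(w_j,w_{j+1},w_{j+2})$, the braid $\beta_j$ fixes the constant vectors, and it has determinant $1$ and trace $2-\zeta-\zeta^{-1}$. Its eigenvalues are therefore $1,\kappa,\kappa^{-1}$, where
\[
\kappa+\kappa^{-1}=1+2\cos(\pi/q)>2 .
\]
So $\kappa$ is an algebraic unit and not a root of unity.

By the Siegel-Mahler theorem \cite[Chapter~8]{lang}, the equation $x+y=1$ has finitely many solutions in the $S$-units of a number field, for any finite set $S$ of primes. Hence infinitely many primes of $\qq(\zeta,\kappa)$ divide some $\kappa^e-1$ with $3\nmid e$. Modulo almost all of them the three eigenvalues are distinct, so $\beta_j^e$ acts trivially. Put
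\[
B=\beta_1^e\,\beta_3^e\cdots\beta_{q-2}^e .
\]
Its permutation is a product of $3$-cycles in which consecutive cycles share one letter. So $B$ closes to a knot, and it satisfies (i). Let $w\in Q$ be nonzero and supported in the last two coordinates. Every factor but the last fixes $w$. The last factor moves $w$ without changing $w_1$, because $q\geq5$. This gives (ii).
\end{proof}

\begin{remark}
Infinite families do not require a symplectic torus of square $0$, even when $X$ is simply connected. The exotic $\cpk\#2\cpkk$ studied in \cite{bk} contains a symplectic surface of genus two and square $0$, so Theorem~\ref{theorem:2} applies to it. Since it has $b_2^+=1$ and $K^2>0$, the light cone lemma shows that it contains no such torus.
\end{remark}

\begin{remark}
Our results do not address $q=1$, where a braid has a single strand. Infinite families are known in the fiber class of $E(n)$ for $n\geq2$ \cite{vidussi,ep:k3}, but their construction uses more than a neighborhood of $F$. We also leave open the cases $q=2,3$ for surfaces of genus greater than one.
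\end{remark}

\end{document}
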